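# Cusp forms and the dimension of the space of multiple Eisenstein series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okounkov's conjecture on $q$-analogues of multiple zeta values predicts the dimensions of the spaces of multiple Eisenstein series. The formula suggests an algebra with one generator in each weight $2,3,5,7,\dots$ and two relations for each cusp form. We construct such an algebra, with all these relations, and show that it governs multiple Eisenstein series. We deduce an upper bound in every weight which equals the conjectured dimension through weight 35. We also show that the exponential growth rate of the dimensions lies between $1.44$ and $1.48$. The conjectured rate is $1.479\ldots$

## 1. Introduction

Bachmann's Jacobi–Trudi formulas for interpolated Schur multiple zeta values hold for arbitrary ordered sums [Ba, §5], including $q$-analogues. The harder problem is to count all relations in a particular family of ordered sums. We study this problem for the multiple Eisenstein series of [GKZ],
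$$G_{k_1,\dots,k_r}(\tau)=\sum_{0\prec\lambda_1\prec\dots\prec\lambda_r}\lambda_1^{-k_1}\cdots\lambda_r^{-k_r}\qquad(k_i\ge2).$$
The points $\lambda=m\tau+n$ of $\mathbb Z\tau+\mathbb Z$ are ordered lexicographically by $(m,n)$, and the sums over $n$ are taken first. Let $\mathcal E_k$ be the $\mathbb Q$-span of the series of weight $k_1+\dots+k_r=k$, with $\mathcal E_0=\mathbb Q$. Put
$$E(t)=\sum_k\dim\mathcal E_k\,t^k,\qquad O=\frac{t^3}{1-t^2},\qquad M=\frac1{(1-t^4)(1-t^6)},\qquad S=t^{12}M.$$
The series $M$ and $S$ count modular forms $M_k$ and cusp forms $S_k$ for $\mathrm{SL}_2(\mathbb Z)$. The series $E(t)$ is also the Hilbert series of the associated graded of Okounkov's algebra of $q$-analogues (see §3).

**Conjecture** (Okounkov [Ok]; see also [BKü2, BKM]).
$$E(t)=\frac{M}{1-t^2-O+2S}=\frac1{1-t^2-t^3-t^4-t^5+t^8+t^9+t^{10}+t^{11}+t^{12}}.$$

### Previous results

Bachmann and Kanno [BKa] proved that multiple Eisenstein series form a graded $\mathfrak{sl}_2$-algebra. Yu [Yu] found their transformation law under $\mathrm{SL}_2(\mathbb Z)$. From that law Kina [Ki] obtained the best general upper bound known to me:
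$$E(t)\preceq\frac{M-S}{1-t^2-O}.\tag{1}$$
Here $\preceq$ means coefficientwise inequality. The bound is exact for Kina's larger space, which is defined by the transformation law and a filtration condition. It exceeds the conjecture already in weight 12 (48 against 47), and by an exponentially growing factor in large weights.

### New results

Let $T=\mathbb C\langle\delta,w_3,w_5,w_7,\dots\rangle$ be the free algebra with $\delta$ in weight 2 and $w_a$ in weight $a$. Let $T_+$ be its augmentation ideal, and let $V=\bigoplus_k(\mathcal E_k\otimes\mathbb C)^*$.

**Theorem A.** *There is a graded action of $T$ on $V$ with the following properties.*

1. *$\dim(V/T_+V)_k\le\dim M_k$ for all $k$.*
2. *For every normalized cuspidal Hecke eigenform $f$ of weight $k$ there are two elements $r_f^0,r_f^1\in T_k$ that act as zero. Together these elements minimally generate a two-sided ideal $I$.*

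*Consequently $E(t)\preceq M\cdot\operatorname{Hilb}(T/I)$, where $T/I$ has generator series $t^2+O$ and relation series $2S$.*

**Theorem B.** *Put*
$$S_0=t^{12}+\frac{t^{16}}{1-t^2}+t^{24}+t^{28}+t^{30}+t^{32}+t^{34},\qquad P=\prod_{a\ge3\text{ odd}}\frac1{1-t^a}.$$
*Then*
$$\frac1{1-t^2P}\ \preceq\ E(t)\ \preceq\ \frac{M}{1-t^2-O+2S_0}.\tag{2}$$
*Since $S_0\equiv S \bmod t^{36}$, Okounkov's conjectured dimension is an upper bound in every weight $k\le35$. Moreover,*
$$1.44<\liminf_k(\dim\mathcal E_k)^{1/k}\le\limsup_k(\dim\mathcal E_k)^{1/k}<1.48.$$

The growth rate of (1) is $1.490\ldots$. The upper bound in (2) and the conjectured series both have rate $1.479\ldots$. The lower rate exceeds the rate $1.324\ldots$ of motivic multiple zeta values.

**What is not proved.** If all the relations $r_f^0,r_f^1$ together are inert (strongly free in the sense of [An]), then Theorem A gives the conjectured upper bound in every weight. I prove this only for the subfamily counted by $2S_0$. I also do not prove the conjectured lower bound.

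**Method.** Rotating the order on the lattice through a full turn gives a monodromy element $\Omega(\tau)$ in the completion of $T$. It fixes the ordered product over a half-lattice and the ordered product over the whole lattice. This forces $\Omega(\tau)$ to act as the identity, and the same holds after replacing $\delta$ by $-\delta$. The two signs give the two relations per cusp form.

## 2. Two quoted results

We first use the following result of Bachmann and Kanno [BKa].

**(BK)** *The complex spans of the spaces $\mathcal E_k$ form a direct sum of spaces of functions. The $k$-th has complex dimension $\dim_{\mathbb Q}\mathcal E_k$.*

An index is *admissible* if it is empty or $k_r\ge3$. For $u=d_u/c_u\in\mathbb Q$ in lowest terms, with $c_u\ge1$, choose $\gamma_u\in \mathrm{SL}_2(\mathbb Z)$ with bottom row $(c_u,d_u)$. Put $(c_\infty,d_\infty)=(0,1)$, $\gamma_\infty=1$, and
$$\lambda_u=c_u\tau+d_u,\qquad s_u=-\pi i\,c_u/\lambda_u.$$
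We regard $\infty$ as larger than every rational number. Classically, $G_2|_2\gamma_u=G_2+s_u$.

For $F$ of weight $k$, put $F^\flat(\tau)=(-1)^k\overline{F(-\bar\tau)}$. The second result is [Yu, Theorem 1.5].

**(Yu)** *If $F$ is a real linear combination of admissible multiple Eisenstein series of weight $k$, then*
$$F|_k\gamma_u=(-1)^kF+\sum_{v\in\mathbb Q,\ v\le u}(F-F^\flat)|_k\gamma_v\qquad(u\in\mathbb Q),\tag{3}$$
*and the series converges absolutely.*

We have $(h|_k\gamma_v)^\flat=(-1)^kh^\flat|_k\gamma_{-v}$ for periodic $h$. Applying $\flat$ to (3) therefore gives $F^\flat|_k\gamma_u=F^\flat-\sum_{v\ge u}(F-F^\flat)|_k\gamma_v$, with $v\in\mathbb Q$. Combining this with (3), we get (compare [Ki])
$$F^\flat=(-1)^kF+\sum_{v\in\mathbb Q}(F-F^\flat)|_k\gamma_v.\tag{4}$$

## 3. Ordered products

Let $\mathcal Y=\mathbb C\langle\langle y_2,y_3,\dots\rangle\rangle$, with $y_k$ of weight $k$, and let $\mathfrak m$ be its augmentation ideal. Write $y_{\mathbf k}=y_{k_1}\cdots y_{k_r}$. We give an auxiliary variable $z$ weight 1. On every graded object, $\theta$ denotes multiplication by $(-1)^{\text{weight}}$. All limits are coefficientwise.

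Put $Y(z)=1+\sum_{k\ge2}y_kz^{-k}$. In this section, products increase from left to right. Define
$$G^+(z)=\prod_{\lambda\succ0}Y(z+\lambda),\qquad G^-(z)=\prod_{\lambda\prec0}Y(z+\lambda),$$
$$G=G^+(0)=\sum_{\mathbf k} G_{\mathbf k}y_{\mathbf k},\qquad X(z)=G^-(z)Y(z)G^+(z)=\sum_{j\in\mathbb Z}X_jz^j.$$
The coefficients of $X(z)$ are the multiple $\wp$-functions of [KK]. The Laurent coefficients $X_j\in\mathcal Y$ satisfy
$$X_0\in1+\mathfrak m,\qquad X_{-k}=y_k+(\text{weight}\ge k+2)\quad(k\ge2).\tag{5}$$

### Summing along a row

Put
$$\Phi^+(z)=\prod_{n\ge1}Y(z+n),\qquad\Phi^-(z)=\prod_{n\le-1}Y(z+n),$$
$$\Psi_k(z)=\sum_{n\in\mathbb Z}(z+n)^{-k},\qquad\Pi(z)=1+\sum_{k\ge2}y_k\Psi_k(z).$$
Define a continuous algebra automorphism $B$ of $\mathcal Y$ by
$$B(y_k)=[z^{-k}]\,\Phi^-(z)Y(z)\Phi^+(z).\tag{6}$$
It has real coefficients, and $B-1$ raises weight by at least 2.

The coefficient of a nonempty word in $\Phi^-Y\Phi^+$ is 1-periodic, has poles only at the integers, and tends to zero as $\operatorname{Im}z\to\pm\infty$. Its residue is therefore zero, and it is determined by its principal part. This gives the reduction of multitangent functions [Bo]:
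$$\Phi^-(z)Y(z)\Phi^+(z)=B(\Pi(z)).$$
Let $\mathbf B$ be the linear operator $h\mapsto\Phi^+(0)B(h)$. Summing row by row, we obtain
$$G=\mathbf BQ,\quad Q=\prod_{m\ge1}\Pi(m\tau);\qquad X=B\widetilde Q,\quad\widetilde Q=\prod_{m\in\mathbb Z}\Pi(z+m\tau).\tag{7}$$

The first formula is the usual Fourier expansion [BT]. The coefficient of $y_{\mathbf k}$ in $Q$ is $(-2\pi i)^{k_1+\dots+k_r}$ times the rational series
$$\sum_{0<m_1<\dots<m_r}\ \sum_{n_1,\dots,n_r\ge1}\ \prod_{i=1}^r\frac{n_i^{k_i-1}q^{m_in_i}}{(k_i-1)!},\qquad q=e^{2\pi i\tau}.$$
These series span Okounkov's filtered algebra [BKü1]. Since $\mathbf B$ is unitriangular, (BK) shows that the associated graded algebra has Hilbert series $E(t)$.

### Two representations of $T$

Put
$$\mathbf W=\mathbf B\theta\mathbf B^{-1}\theta,\qquad W=B\theta B^{-1}\theta.$$
The operator $\mathbf W$ is the automorphism $W$ followed by left multiplication by an element of $1+\mathfrak m$. Hence $(\log\mathbf W)h=ph+Dh$, where $p\in\mathfrak m$ and $D=\log W$ is a derivation.

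We have $\theta\mathbf W\theta=\mathbf W^{-1}$, and $\mathbf W-1$ raises weight by at least 2. So the homogeneous components $p_a,D_a$ vanish unless $a\ge3$ is odd. **From now on, $a$ and $b$ denote odd integers $\ge3$.**

Define graded representations $\rho,\rho'$ of $T$ on $\mathcal Y$ by
$$\begin{aligned}
\rho(w_a)h&=p_ah+D_ah,&\qquad\rho(\delta)h&=hy_2,\\
\rho'(w_a)h&=D_ah,&\rho'(\delta)h&=y_2h+hy_2.
\end{aligned}$$
They extend to the weight completion $\widehat T$. With $w=\sum_aw_a$, we have $\rho(e^w)=\mathbf W$ and $\rho'(e^w)=W$.

**Lemma 1.** *Let $F$ be $G$ with the action $\rho$, or $X_jz^j$ with the action $\rho'$. Put $F^\flat(\tau)=\theta\overline{F(-\bar\tau)}$, where the bar acts on coefficients. Then:*

1. *$F=e^wF^\flat$.*
2. *The coefficient in $e^{-G_2\delta}F$ of each monomial of weight $n$ is a rational combination of admissible multiple Eisenstein series of weight $n$.*

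*Proof.* The function $\Psi_k$ commutes with complex conjugation and satisfies $\Psi_k(-z)=(-1)^k\Psi_k(z)$. Thus $Q^\flat=Q$ and $\widetilde Q^\flat=\widetilde Q$. By (7), $G^\flat=\theta\mathbf B\theta Q$ and $X^\flat=\theta B\theta\widetilde Q$. This proves the first assertion.

For the second, the map $\mathbf k\mapsto G_{\mathbf k}$ respects the harmonic product $*$. Let $\eta$ delete the last entry of an index if that entry is 2, and kill all other indices. It is a derivation for $*$, because merged entries are at least 4. Its kernel is the subalgebra spanned by the admissible indices.

The coefficient of $y_{\mathbf k}$ in $A=Ge^{-G_2y_2}$ is the image of
$$\sum_{j\ge0}\frac{(-1)^j}{j!}\,\eta^j(\mathbf k)*(2)^{*j},$$
and this element is killed by $\eta$. This settles the case $F=G$.

Let $\partial$ be the derivation with $\partial y_2=0$ and $\partial y_k=-(k-1)y_{k-1}$ for $k\ge3$. Taylor expansion gives
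$$G^+(z)=e^{z\partial}G=(e^{z\partial}A)\,e^{G_2y_2}.$$
The substitution $\lambda\mapsto-\lambda$ shows that $G^-(z)$ is obtained from $G^+(z)$ by applying $\theta$ and reversing all words. Hence $e^{-G_2y_2}X(z)e^{-G_2y_2}$ is a product of three series with admissible coefficients of the required weights. ∎

## 4. Rotating the order

For $u\in\mathbb Q\cup\{\infty\}$, define elements of $\widehat T$ by
$$\ell_u=\sum_a\lambda_u^{-a}\,e^{-s_u\delta}w_ae^{s_u\delta},\qquad K_u=\exp\ell_u.$$
We have $|s_u|\le\pi/\operatorname{Im}\tau$, so each coefficient of $K_u-1$ is $O(|\lambda_u|^{-3})$. The following products therefore converge absolutely and locally uniformly in $\tau$. In them, **larger indices stand on the left**:
$$U(u)=\prod_{v\le u}K_v,\qquad H=U(\infty),\qquad\Omega(\tau)=H\cdot\theta(H).$$
The product $H$ includes the factor $K_\infty=e^w$.

**Lemma 2.** *For $F$ as in Lemma 1 and $u\in\mathbb Q$, let $F[u]$ be obtained by slashing each coefficient of $F$ with $\gamma_u$ in its own weight. Then*
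$$F[u]=e^{s_u\delta}U(u)\,\theta F,\qquad\lim_{u\to+\infty}F[u]=F^\flat,\qquad\Omega F=F.\tag{8}$$

*Proof.* Put $Z(u)=e^{-s_u\delta}F[u]$. Slashing the identity $F=e^wF^\flat$ gives
$$F[u]=\exp\Big(\sum_a\lambda_u^{-a}w_a\Big)F^\flat[u],\qquad\text{so}\qquad e^{-s_u\delta}F^\flat[u]=K_u^{-1}Z(u).$$
Apply (3) and (4) to the coefficients of $e^{-G_2\delta}F$, and multiply by $e^{G_2\delta}$. Since $G_2^\flat=G_2$ and $G_2|_2\gamma_u=G_2+s_u$, we get
$$Z(u)=\theta F+\sum_{v\le u}(1-K_v^{-1})Z(v),\qquad \lim_{u\to+\infty}Z(u)=F^\flat.$$

By telescoping finite products and passing to the limit,
$$U(u)=1+\sum_{v\le u}(1-K_v^{-1})U(v).$$
Since $1-K_v^{-1}$ raises weight, induction on weight gives $Z(u)=U(u)\theta F$. This proves the first two assertions, as $s_u\to0$.

It follows that $F=K_\infty F^\flat=H\theta F$. Applying $\theta$ gives $\theta F=\theta(H)F$, and hence $F=\Omega F$. ∎

### Proof of Theorem A(1)

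By (BK), we may identify $V_k$ with the span in $\mathcal Y$ of the weight $k$ components of $G(\tau)$, as $\tau$ varies. Put $\widehat V=\prod_kV_k$. It contains every $G[u]$. We first show that $V$ is stable under $\rho$.

By (8), $\mathbf W^{-1}G=G^\flat$ lies in $\widehat V$. By the directness in (BK), the truncations of the vectors $G(\tau)$ span $\bigoplus_{k\le n}V_k$ for every $n$. Thus $\mathbf W^{-1}$ preserves $\widehat V$. So does its logarithm, and so do the homogeneous components $\rho(w_a)$.

As $u\to-\infty$, we have $\sum_{v\le u}|\lambda_v|^{-3}=O(u^{-2})$ and $s_u\sim-\pi i/u$. By (8),
$$\frac{G[u]-\theta G}{s_u}\longrightarrow\rho(\delta)\theta G.$$
Hence $\rho(\delta)$ also preserves $V$.

Now let $\xi\in V_k^*$ vanish on $(T_+V)_k$, and consider the function $h=\xi(G)$. By (8), $h|_k\gamma_0=(-1)^kh$ for $\gamma_0=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. If $k$ is odd, applying this twice gives $h=0$. If $k$ is even, then $h\in M_k$, since $h$ is periodic and holomorphic at $i\infty$. The map $\xi\mapsto h$ is injective, which proves (1). ∎

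## 5. The monodromy acts trivially, with either sign of $\delta$

Let $\varepsilon$ be the automorphism of $\widehat T$ with $\varepsilon(\delta)=-\delta$ and $\varepsilon(w_a)=w_a$.

**Proposition 3.** *For every $\tau$, both $\rho(\Omega(\tau))$ and $\rho(\varepsilon\Omega(\tau))$ are the identity on $\mathcal Y$.*

*Proof.* Consider quadruples $(\kappa,\varphi,\alpha,\beta)$, where $\kappa,\alpha,\beta\in1+\mathfrak m$ and $\varphi$ is an automorphism of $\mathcal Y$ with $\varphi-1$ raising weight. They form a pro-unipotent group under
$$(\kappa,\varphi,\alpha,\beta)(\kappa',\varphi',\alpha',\beta')=\big(\kappa\varphi(\kappa'),\ \varphi\varphi',\ \alpha\varphi(\alpha'),\ \varphi(\beta')\beta\big).$$
Say that a quadruple *represents* $x\in\widehat T$ if, for all $h\in\mathcal Y$,
$$\rho(x)h=\kappa\varphi(h)\beta,\qquad\rho(\varepsilon x)h=\kappa\varphi(h)\alpha^{-1},\qquad\rho'(x)h=\alpha\varphi(h)\beta.\tag{9}$$
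This notion is compatible with products.

The element $e^{s\delta}$ is represented by $(1,\mathrm{id},e^{sy_2},e^{sy_2})$. An element $\exp\sum t_aw_a$ is represented by a quadruple of the form $(\kappa,\exp\sum t_aD_a,1,1)$. The resulting quadruple for $K_u$ differs from the identity by $O(|\lambda_u|^{-3})$ in each weight, and $\theta(K_u)=K_u^{-1}$. So the infinite products of quadruples converge, and $\Omega$ is represented by some $(\kappa,\varphi,\alpha,\beta)$.

Put $\chi=\alpha\beta$ and $\psi(h)=\beta^{-1}\varphi(h)\beta$. Lemma 2, applied to $X_jz^j$, says that
$$\chi\,\psi(X_j)=X_j\qquad\text{for all }j.$$
Suppose that $\psi-1$ raises weight by at least $n$. By (5),
$$\chi-1=(X_0-\psi X_0)\,(\psi X_0)^{-1}$$
has weight at least $n+2$. Therefore $\psi X_{-k}-X_{-k}=(\chi^{-1}-1)X_{-k}$ has weight at least $k+n+2$. By (5) again, so does $\psi y_k-y_k$. Thus $\psi-1$ raises weight by at least $n+2$.

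By induction, $\psi=\mathrm{id}$ and $\alpha\beta=1$. Now (9) gives
$$\rho(\Omega)h=\rho(\varepsilon\Omega)h=\kappa\beta h.$$
Finally, $\rho(\Omega)G=G$ and $G$ is invertible, so $\kappa\beta=1$. ∎

## 6. Two relations for each cusp form

Let $\Omega_k^+(\tau)$ and $\Omega_k^-(\tau)$ be the parts of $\Omega-1$ of weight $k$ with an even and an odd number of letters $\delta$, respectively. By Proposition 3, both lie in $\ker\rho$ for every $\tau$. So do their $\tau$-derivatives.

### The quadratic terms

We have $\theta(\ell_u)=-\ell_u$. Modulo words containing at least three letters $w_a$, expanding $H\theta(H)$ gives
$$\Omega-1\equiv2\sum_{u>v}\ell_u\ell_v+\sum_u\ell_u^2-\Big(\sum_u\ell_u\Big)^2=\sum_{u\ne v}\operatorname{sgn}(u-v)\,\ell_u\ell_v.\tag{10}$$
Define
$$C^0_{ab}=\sum_{u\ne v}\frac{\operatorname{sgn}(u-v)}{\lambda_u^a\lambda_v^b},\qquad C^1_{ab}=\sum_{u\ne v}\frac{\operatorname{sgn}(u-v)\,(s_u-s_v)}{\lambda_u^a\lambda_v^b}.$$
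Then $C^0_{ab}=-C^0_{ba}$ and $C^1_{ab}=C^1_{ba}$.

The part of $R_k^0:=\Omega_k^+$ with two $w$'s and no $\delta$ is
$$\sum_{a+b=k}C^0_{ab}\,w_aw_b.\tag{11}$$
The terms of $\ell_u\ell_v$ with one $\delta$ are
$$\sum_{a,b}\lambda_u^{-a}\lambda_v^{-b}\big((s_u-s_v)\,w_a\delta w_b-s_u\,\delta w_aw_b+s_v\,w_aw_b\delta\big).$$
Also $\pi i\frac{d}{d\tau}\lambda_u^{-a}=as_u\lambda_u^{-a}$. For $k\ge12$, put
$$R^1_k=\Omega_k^-+\frac{\pi i}{k-2}\Big[\delta,\frac{d}{d\tau}\Omega^+_{k-2}\Big]\in\ker\rho.$$
Its part with two $w$'s and one $\delta$ is then
$$\sum_{a+b=k-2}C^1_{ab}\Big(w_a\delta w_b-\frac{a\,w_aw_b\delta+b\,\delta w_aw_b}{a+b}\Big).\tag{12}$$

**Lemma 4.** *Let $\nu\in\{0,1\}$ and $k=a+b+2\nu$. Then $C^\nu_{ab}\in S_k$. If $a>b$ and $f\in S_k$ is a normalized eigenform, then*
$$\langle C^\nu_{ab},f\rangle=c^\nu_{ab}\,L(f,k-1-\nu)\,L(f,k-b-\nu),\tag{13}$$
*where $c^\nu_{ab}\ne0$ does not depend on $f$.*

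*Proof.* This is Rankin's unfolding. The case $\nu=0$ also occurs in [Ki]. Put
$$h_b(\tau)=\sum_{v\in\mathbb Q}\lambda_v^{-b}=\frac{(-2\pi i)^b}{(b-1)!\,\zeta(b)}\sum_{n\ge1}\sigma_{b-1}(n)q^n.$$
With $\Delta_{uv}=d_uc_v-c_ud_v$, we have
$$\operatorname{sgn}(u-v)=\operatorname{sgn}\Delta_{uv},\qquad s_u-s_v=\frac{\pi i\,\Delta_{uv}}{\lambda_u\lambda_v}.$$
Written in this way, the summands are unchanged when $(c_v,d_v)$ is negated, because $b$ is odd. Substituting $(c_v,d_v)=\pm(c',d')\gamma_u$ with $c'\ge1$ gives
$$C^0_{ab}=\sum_{u\in\mathbb Q\cup\{\infty\}}h_b|_k\gamma_u,\qquad C^1_{ab}=-\frac{\pi i}{b}\sum_{u\in\mathbb Q\cup\{\infty\}}h_b'|_k\gamma_u.$$
These are modular of weight $k$. They vanish at $i\infty$, by dominated convergence in the defining double sums.

Write $\tau=x+iy$. As $y\to0$, the $L^2(dx)$-norm of $h_b^{(\nu)}$ on $[0,1]$ is $O(y^{1/2-b-\nu})$, and $f=O(y^{-k/2})$. So the unfolded Petersson integral converges absolutely when $a-b\ge2$. It is a nonzero multiple of the absolutely convergent series
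$$\sum_{n\ge1}\frac{\sigma_{b-1}(n)a_f(n)}{n^{k-1-\nu}}=\frac{L(f,k-1-\nu)\,L(f,k-b-\nu)}{\zeta(a)}.\qquad∎$$

### Proof of Theorem A(2)

For each normalized eigenform $f\in S_k$, choose a finite linear combination $\mu_f$ of point evaluations that restricts to $\langle\,\cdot\,,f\rangle$ on $S_k$. Put
$$r_f^\nu=\mu_f(R_k^\nu)\in T_k\cap\ker\rho.$$

Every word in these elements contains at least two $w$'s. Hence no word $w_aw_b$ or $w_a\delta w_b$ occurs in $T_+I+IT_+$. Words of the first kind occur only in the $r_f^0$, and words of the second kind only in the $r_f^1$. To prove minimality, it therefore suffices to show that for fixed $k$ and $\nu$ the vectors $(\langle C^\nu_{ab},f\rangle)_{a>b}$ are linearly independent.

The Euler product gives $L(f,k-1-\nu)\ne0$. By (13), a linear dependence would produce a nonzero $g\in S_k$ with $L(g,k-b-\nu)=0$ for all $a>b$ with $a+b=k-2\nu$. We rule this out using the functional equation and the Eichler–Shimura theorem [KZ, §1].

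* **Case $\nu=0$.** We have $L(g,s)=0$ for all odd $s$ with $k/2<s\le k-3$. If $k/2$ is odd, the central value vanishes automatically. So the even period polynomial of $g$ is a multiple of $x^{k-2}-1$. This forces $g=0$.
* **Case $\nu=1$.** We have $L(g,s)=0$ for all even $s$ with $k/2<s\le k-4$. So the odd period polynomial has the form $\alpha(x^{k-3}+x)+\beta x^{k/2-1}$. The period relations imply that every odd period polynomial vanishes at $x=1$ and $x=2$. For $k\ge12$ this gives $\alpha=\beta=0$, and so $g=0$.

This proves (2). By part (1), $V$ is generated over $T/I$ by a graded space with Hilbert series $\preceq M$. The last assertion of Theorem A follows. ∎

## 7. The upper bound

Among words of a given weight, give priority first to fewer $w$'s, then to fewer $\delta$'s, and then to the lexicographically smaller word for
$$w_3<w_5<\delta<w_7<w_9<\cdots.$$
This order is compatible with multiplication. The *leading word* of a homogeneous element is its word of highest priority.

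Suppose $S_k\ne0$, so that $k\ge12$. The Euler product gives $L(f,k-3-\nu)\ne0$. By (11)–(13), the leading words of $r_f^0$ and $r_f^1$ are
$$w_3w_{k-3},\qquad w_3\delta w_{k-5}.\tag{14}$$

Now let $k\in\{24,28,30,32,34\}$. There are two normalized eigenforms $f_1,f_2$, with the following classical eigenvalues.

| $k$ | $a_f(2)$ |
|---|---|
| 24 | $540\pm12\sqrt{144169}$ |
| 28 | $-4140\pm108\sqrt{18209}$ |
| 30 | $4320\pm96\sqrt{51349}$ |
| 32 | $19980\pm12\sqrt{18295489}$ |
| 34 | $-60840\pm72\sqrt{2356201}$ |

In each row, the two values of $a_f(2)/2^{(k-1)/2}$ differ by more than $1.8$.

Put $\sigma=k-5-\nu-(k-1)/2$, so that $\sigma\ge6.5$. The Euler product and Deligne's bound give
$$\log\frac{L(f,k-5-\nu)}{L(f,k-3-\nu)}=\sum_{n\ge2}\beta_f(n)\,n^{-\sigma}(1-n^{-2}),$$
where $\beta_f(n)\in[-2,2]$ and $\beta_f(2)=a_f(2)/2^{(k-1)/2}$.

Take the difference of these sums for $f_1$ and $f_2$. The term $n=2$ has absolute value greater than $1.35\cdot2^{-\sigma}$. The other terms contribute at most
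$$4\sum_{n\ge3}n^{-\sigma}<0.4\cdot2^{-\sigma}.$$
Thus the two ratios of $L$-values are different.

By (11)–(13), the combination of $r_{f_1}^\nu$ and $r_{f_2}^\nu$ that cancels the terms with $a=3$ does not cancel those with $a=5$. So $I$ also contains elements with leading words
$$w_5w_{k-5},\qquad w_5\delta w_{k-7}.\tag{15}$$

The words (14) and (15) have generating series $2S_0$. Each begins with $w_3$ or $w_5$, and contains neither letter in any later position. Hence two different occurrences of these words cannot overlap.

Let $N(t)$ count the words containing none of them. Append a letter to such a word. The result is either another such word, or is uniquely such a word followed by one of (14), (15). Every word of the second type arises in this way. Therefore
$$N\cdot(t^2+O)=N-1+2S_0N.$$
The words counted by $N$ span $T/I$. Theorem A now gives the upper bound in (2).

The first positive zero of $1-t^2-O+2S_0$ is $0.6759\ldots>1/1.48$. Since $N$ has nonnegative coefficients, this zero is its radius of convergence. This gives the upper growth rate. ∎

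## 8. The lower bound

The commutator of $\rho(w_a)$ with right multiplication by $h$ is right multiplication by $D_ah$. Also $1\in V$, and $\rho(\delta)$ is right multiplication by $y_2$. Hence $V$ contains the subalgebra of $\mathcal Y$ generated by the elements
$$m_{\mathbf a}=D_{a_j}\cdots D_{a_1}y_2\qquad(j\ge0,\ \ a_1\le\dots\le a_j).$$
Their weights have generating series $t^2P$. It suffices to show that they generate this subalgebra freely.

Expanding (6) up to words of length two gives
$$B(y_k)=y_k+\sum_{n\ge2,\ i\ge0}\binom{n+i-1}{i}\zeta(n+i)\big((-1)^iy_{k+i}y_n+(-1)^ny_ny_{k+i}\big)+\cdots.$$
Thus $D_a=2\zeta(a)d_a$, up to terms that raise length by at least 2. Here $d_a$ is the derivation
$$d_ay_k=\sum_{n=2}^a(-1)^n\binom{a-1}{n-1}[y_n,y_{k+a-n}].\tag{16}$$

Call $y_k$ even or odd according to the parity of $k$. The derivation $d_a$ never decreases the number of even letters. Let $\bar m_{\mathbf a}$ be the part of $d_{a_j}\cdots d_{a_1}y_2$ with exactly one even letter. It lies in the span of the elements
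$$\operatorname{ad}(y_{n_1})\cdots\operatorname{ad}(y_{n_j})\,y_l\qquad(n_i\text{ odd},\ l\text{ even}).\tag{17}$$
By Lazard elimination, the elements (17) freely generate an associative subalgebra.

**The $\bar m_{\mathbf a}$ are linearly independent.** Map (17) to $x_{n_1}\cdots x_{n_j}e_l$ in the free module with basis $e_2,e_4,\dots$ over $\mathbb C[x_3,x_5,\dots]$. Commutators of odd letters act as zero on this module, so $d_a$ induces a module endomorphism. By (16), $d_ae_k$ is a combination of terms $x_ne_l$ with $n+l=k+a$. The coefficient of $x_ae_2$ in $d_ae_2$ is $-a$.

The coefficient of $e_2$ in $d_{a_j}\cdots d_{a_1}e_2$ is a combination of monomials $x_{n_1}\cdots x_{n_j}$, where $x_{n_i}$ is created at step $i$. Every intermediate basis vector has index at least 2, so
$$n_1+\dots+n_i\le a_1+\dots+a_i\qquad\text{for all }i,$$
with equality for $i=j$. The increasing rearrangement of $(n_i)$ satisfies the same inequalities. It equals $\mathbf a$ only if $n_i=a_i$ for all $i$, and that monomial has coefficient $\prod_i(-a_i)\neq0$. So the coefficient matrix is triangular for the dominance order, with nonzero diagonal. This proves independence.

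It follows that distinct words in the $\bar m_{\mathbf a}$ are linearly independent. Up to nonzero scalars, they are the lowest parts of the corresponding words in the $m_{\mathbf a}$, where we compare first length and then the number of even letters. Hence the $m_{\mathbf a}$ generate a free algebra. This proves the lower bound in (2).

At $t=1/1.44$, the factors with $a\le15$ already give $t^2P>1$. The series $t^2P$ has nonnegative coefficients and contains $t^2$ and $t^5$. So the coefficients of $1/(1-t^2P)$ are asymptotic to $c\,r^k$ with $c>0$ and $r>1.44$. This completes the proof of Theorem B. ∎

**Example.** In weight 12, the shortest parts of the two relations are
$$[d_3,d_9]=3[d_5,d_7],\qquad(15\,d_3d_7-42\,d_5d_5+35\,d_7d_3)\,y_2=0.$$
The first is the familiar Ihara–Takao relation. The second comes from the odd period polynomial of $\Delta$. As a check using (16), its coefficient of $y_2y_2y_8$ is $15\cdot14-42\cdot20+35\cdot18=0$.
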